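# A Short Proof of the Bressan–Crasta Theorem on Extremal Selections

Claude

*Autonomous unpublished manuscript*

## 1 - Introduction

Let $F$ be a continuous multifunction of $(t,x)$ whose values are nonempty compact subsets of $\mathbb R^n$. For Lipschitz $F$, Bressan [3] constructed a measurable selection $f$ such that the equation $\dot x=f(t,x)$ generates a continuous flow. Bressan and Crasta [4] showed that $f$ can be taken with values in $\operatorname{ext}F(t,x)$, the set of extreme points of the convex hull $\overline{\rm co}\,F(t,x)$. They also weakened Lipschitz continuity to the following Lipschitz Selection Property.

**(LSP)** *Given $(t,x)$, a vector $v\in\overline{\rm co}\,F(t,x)$ and $\varepsilon>0$, some neighborhood of $(t,x)$ carries a Lipschitz selection $\psi$ of $\overline{\rm co}\,F$ such that $|\psi(t,x)-v|<\varepsilon$.*

This note gives a short, elementary proof of their theorem. Throughout, $T>0$, the set $\Omega\subseteq\mathbb R^n$ is open, and $\overline B(D,r)$ consists of the points at distance at most $r$ from $D$. The space $\mathcal{AC}$ of absolutely continuous maps $[0,T]\to\mathbb R^n$ is normed by $\int_0^T(|u|+|\dot u|)\,dt$.

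**Theorem 1 (Bressan–Crasta).** *Let $F$ be a continuous multifunction on $[0,T]\times\Omega$ which satisfies (LSP) and has nonempty compact values contained in $\overline B(0,M)$. Let $D$ be compact, with $\overline B(D,MT)\subset\Omega$. Then there is a Borel map $f$ such that*

$$f(t,x)\in\operatorname{ext}F(t,x)\qquad\text{for all }(t,x)\in[0,T]\times\Omega,\tag{1.1}$$

*and such that, for each $(t_0,x_0)\in[0,T]\times D$, the problem*

$$\dot x(t)=f(t,x(t)),\qquad x(t_0)=x_0\tag{1.2}$$

*has exactly one Carathéodory solution $x(\cdot,t_0,x_0)$ on $[0,T]$. The map $(t_0,x_0)\mapsto x(\cdot,t_0,x_0)$ is continuous into $\mathcal{AC}$.*

*Suppose in addition that $\varepsilon_0>0$ and a Lipschitz selection $f_0$ of $\overline{\rm co}\,F$ are prescribed, and let $y(\cdot,t_0,x_0)$ solve*

$$\dot y(t)=f_0(t,y(t)),\qquad y(t_0)=x_0.\tag{1.3}$$

*Then $f$ can be chosen so that*

$$|x(t,t_0,x_0)-y(t,t_0,x_0)|\le\varepsilon_0\qquad\text{for all }t,t_0\in[0,T],\ x_0\in D.\tag{1.4}$$

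The only earlier proof known to us is the one in [4]. It builds discontinuous approximations on successive partitions made from cones, and counts how often a curve crosses their boundaries. It also uses the likelihood functional of [2], a theorem from [1] on directionally continuous maps, a stability lemma proved by compactness, and Schauder's theorem. Two changes make all of these unnecessary.

(i) *Every approximation $f_k$ is globally Lipschitz.* It is given by an explicit formula which oscillates rapidly in time. Gronwall's inequality then controls the trajectories.

(ii) *One inequality gives both convergence and extremality.* Each $f_k$ comes with a function $A_k$, affine in $v$, such that
$$|v-f_k(t,x)|\le A_k(t,x,v)\qquad\text{for all }v\in\overline{\rm co}\,F(t,x).$$

Several ideas are borrowed. From [4] we keep the iteration with rapidly decreasing tolerances, the seminorm (2.1), fast switching in time, and the use of affine majorants, which there bound the likelihood functional. Running quickly through a loop with prescribed mean is the basic device of chattering controls [5] and of convex integration [6, 9]. Lemma 1 is a case of the classical fact that a continuous function agrees with its concave envelope at extreme points; see [8] for this theory. For the principle that extremality turns weak convergence into strong convergence, see Visintin [11]. Related extremal selections, with values in spaces of integrable functions, were obtained by Tolstonogov [10] through Baire category. No theorem from these works is used below.

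Section 2 contains two elementary lemmas, section 3 proves the theorem, and section 4 records a by-product.

## 2 - Preliminaries

We write $z=(t,x)$ and set
$$K(z)\doteq\overline{\rm co}\,F(z),\qquad Q\doteq[0,T]\times\overline B(D,MT).$$
The set $Q$ is compact, and $K$ is continuous in the Hausdorff metric. Besides the theory of Lipschitz differential equations, we use four textbook facts.

- A compact convex subset of $\mathbb R^n$ is the convex hull of its extreme points (Minkowski).
- A Lipschitz map from a subset of a Euclidean space into $\overline B(0,M)$ has a Lipschitz extension to the whole space, with values in the same ball. (Extend each component, then project on the ball.)
- If finitely many open balls $B(z_i,r_i)$ cover $Q$, there are Lipschitz functions $\rho_i\ge0$ on $Q$, vanishing outside $B(z_i,r_i)$, with $\sum_i\rho_i=1$. (Normalize the functions $(r_i-|z-z_i|)^+$.)
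- A multifunction from a metric space into $\mathbb R^n$, with closed graph and nonempty values, has a Borel selection [7].

**Lemma 1.** *Let $e$ be an extreme point of a compact convex set $C\subset\mathbb R^n$, and let $\eta>0$. There is an affine function $a:\mathbb R^n\to\mathbb R$ such that*
$$a(e)<\eta,\qquad a(v)>|v-e|\quad\text{for all }v\in C.$$

**Proof.** The convex hull $\Gamma$ of $\{(v,|v-e|):v\in C\}$ is compact. Since $e$ is extreme, the only point of $\Gamma$ with first component $e$ is $(e,0)$. Hence $(e,\eta)$ can be strictly separated from $\Gamma$: for suitable $q,\beta,c$,
$$\langle q,v\rangle+\beta r<c<\langle q,e\rangle+\beta\eta\qquad\text{for all }(v,r)\in\Gamma.$$
Taking $(v,r)=(e,0)$ shows that $\beta>0$. Put $a(v)\doteq(c-\langle q,v\rangle)/\beta$. Q.E.D.

Let $Y$ be the set of $M$-Lipschitz curves $u:[0,T]\to\overline B(D,MT)$. It is complete for the uniform distance. Whenever $|f|\le M$ and $x_0\in D$, every solution of (1.2) belongs to $Y$. For a bounded Borel function $g$ on $Q$, scalar or vector valued, define the seminorm

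$$\|g\|\doteq\sup\left\{\Big|\int_\tau^{\tau'}g(t,u(t))\,dt\Big|\ :\ u\in Y,\ \ 0\le\tau\le\tau'\le T\right\}.\tag{2.1}$$

Note that $\|g\|\le T\sup|g|$.

**Lemma 2.**

*(a) Let $H(z,s)$ be continuous on $Q\times\mathbb R$ and $1$-periodic in $s$. Put*
$$H^N(t,x)\doteq H(t,x,Nt),\qquad\overline H(z)\doteq\int_0^1H(z,s)\,ds.$$
*Then $\|H^N-\overline H\|\to0$ as $N\to\infty$.*

*(b) For every Lipschitz map $p:Q\to\mathbb R^n$ there is a constant $C_p$ such that $\|\langle p,g\rangle\|\le C_p\|g\|$ for all bounded Borel $g:Q\to\mathbb R^n$.*

*(c) Let $f:Q\to\mathbb R^n$ be bounded and Borel, and let $g:Q\to\mathbb R^n$ be $L$-Lipschitz. If $x,y\in Y$ satisfy $\dot x=f(t,x)$ and $\dot y=g(t,y)$ a.e., and $x(t_0)=y(t_0)$, then*
$$\max_t|x(t)-y(t)|\le e^{LT}\|f-g\|.$$

**Proof.** (a) After subtracting $\overline H$, we may assume $\overline H=0$. Let $\omega$ be a modulus of continuity of $H$, and let $u\in Y$. On an interval $[r,r+1/N]\subseteq[0,T]$, the function $t\mapsto H(r,u(r),Nt)$ has integral zero, and it differs from $H^N(t,u(t))$ by at most $\omega((1+M)/N)$. Splitting $[\tau,\tau']$ into such intervals and one shorter remainder gives
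$$\|H^N\|\le T\,\omega\Big(\frac{1+M}N\Big)+\frac{\sup|H|}N\longrightarrow0.$$

(b) Put $P(t)=p(t,u(t))$ and $V(t)=\int_\tau^tg(s,u(s))\,ds$. Then $|V|\le\|g\|$, $|\dot P|\le(1+M)\operatorname{Lip}(p)$, and
$$\int_\tau^{\tau'}\langle P,\dot V\rangle\,dt=\langle P(\tau'),V(\tau')\rangle-\int_\tau^{\tau'}\langle\dot P,V\rangle\,dt.$$
So $C_p=\sup|p|+T(1+M)\operatorname{Lip}(p)$ will do.

(c) Adding and subtracting $g(s,x(s))$ in the integral equations gives
$$|x(t)-y(t)|\le\|f-g\|+L\Big|\int_{t_0}^t|x(s)-y(s)|\,ds\Big|.$$
Apply Gronwall's inequality on each side of $t_0$. Q.E.D.

## 3 - Proof of the main theorem

If no $f_0$ is prescribed, we obtain one on $Q$ by gluing local Lipschitz selections of $K$ with a partition of unity, and we take $\varepsilon_0=1$. Only the values of $f_0$ on $Q$ will matter.

We also fix a Borel selection $\sigma$ of $\operatorname{ext}F$ on $[0,T]\times\Omega$, to serve as a default value. One exists because the points of largest Euclidean norm in $K(z)$ are extreme, and they form a multifunction of $z$ with closed graph.

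For a function $A(z,v)$ and a map $g:Q\to\mathbb R^n$, we write $A[g](z)\doteq A(z,g(z))$. The construction consists in repeating the following step.

**Lemma 3.** *Let $\phi$ be a continuous selection of $K$ on $Q$, and let $\varepsilon>0$. There are a Lipschitz selection $g$ of $K$ on $Q$ and a function $A(z,v)=\langle p(z),v\rangle+b(z)$, with $p$ and $b$ Lipschitz on $Q$, such that*

$$|v-g(z)|\le A(z,v)\qquad\text{for all }z\in Q,\ v\in K(z),\tag{3.1}$$

$$\|g-\phi\|<\varepsilon,\qquad\|A[g]\|<\varepsilon.\tag{3.2}$$

**Remark 1.** If another selection $\tilde g$ is close to $g$ in the seminorm (2.1), then $\|A[\tilde g]\|$ is still small, by Lemma 2(b). Inequality (3.1) then makes $\tilde g$ close to $g$ in $L^1$ along every curve of $Y$.

**Remark 2.** Inequality (3.1) is preserved under convex combinations of pairs $(g,A)$. This is why we can pass gradually from one local selection to the next, and so keep $g$ Lipschitz.

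**Proof of Lemma 3.** Put $\eta\doteq\varepsilon/(3T)$.

*Decomposition of $\phi$.* Fix $\bar z\in Q$ and write $\phi(\bar z)=\sum_j\theta_je_j$ as a finite convex combination of extreme points of $K(\bar z)$. Let $a_j$ be the affine function given by Lemma 1 for $e_j$. By (LSP), there are Lipschitz selections $\psi_j$ of $K$ near $\bar z$, with $\psi_j(\bar z)$ so close to $e_j$ that the inequalities
$$\Big|\phi(z)-\sum_j\theta_j\psi_j(z)\Big|<\eta,\qquad a_j(\psi_j(z))<\eta,\qquad\max_{v\in K(z)}\big(|v-\psi_j(z)|-a_j(v)\big)<0$$
hold at $z=\bar z$. By continuity, they hold for all $z\in Q$ in a small ball around $\bar z$. Extend each $\psi_j$ from there to a Lipschitz map on $Q$, not necessarily a selection.

Cover $Q$ by finitely many of these balls, with data $\theta_{ij},\psi_{ij},a_{ij}$ and a Lipschitz partition of unity $\rho_i$. Relabel the triples $(\rho_i\theta_{ij},\psi_{ij},a_{ij})$ as $(\lambda_j,\psi_j,a_j)$, $j=1,\dots,m$. The weights $\lambda_j\ge0$ are Lipschitz, and on $Q$

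$$\sum_j\lambda_j=1,\qquad\Big|\phi-\sum_j\lambda_j\psi_j\Big|\le\eta.\tag{3.3}$$

Moreover, whenever $\lambda_j(z)>0$,

$$\psi_j(z)\in K(z),\qquad a_j(\psi_j(z))\le\eta,\qquad|v-\psi_j(z)|\le a_j(v)\quad\text{for all }v\in K(z).\tag{3.4}$$

*Oscillating weights.* Let $R$ bound all the $|a_j|$ on $\overline B(0,M)$, and choose $\gamma\in(0,1)$ with $m\gamma R\le\eta$. The points $\Lambda_0=0$ and $\Lambda_j(z)=\lambda_1(z)+\dots+\lambda_j(z)$ cut the circle $\mathbb R/\mathbb Z$ into $m$ arcs of lengths $\lambda_j(z)$. Let $\mu_j(z,s)$ be the fraction of the window $[s,s+\gamma]$ which lies in the $j$-th arc. Explicitly,
$$\mu_j(z,s)\doteq\int_{\Lambda_{j-1}(z)-s}^{\Lambda_j(z)-s}\kappa(r)\,dr,\qquad\kappa\doteq\frac1\gamma\,\chi_{[0,\gamma]+\mathbb Z}.$$
The function $\kappa$ is bounded, nonnegative and $1$-periodic, with mean $1$. Hence $\mu_j$ is nonnegative, Lipschitz in $(z,s)$ and $1$-periodic in $s$. It vanishes when $\lambda_j(z)=0$, and

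$$\sum_j\mu_j(z,s)=1,\qquad\int_0^1\mu_j(z,s)\,ds=\lambda_j(z).\tag{3.5}$$

Define
$$G(z,s)\doteq\sum_j\mu_j(z,s)\psi_j(z),\qquad\alpha(z,s,v)\doteq\sum_j\mu_j(z,s)a_j(v),\qquad H(z,s)\doteq\alpha\big(z,s,G(z,s)\big).$$
By (3.4) and convexity,

$$G(z,s)\in K(z),\qquad|v-G(z,s)|\le\alpha(z,s,v)\quad\text{for all }v\in K(z).\tag{3.6}$$

In particular, $0\le H\le R$.

Fix $z$. For all $s\in[0,1]$ outside a set of measure at most $m\gamma$, the window contains no cut point, and so lies in a single arc. For such $s$, some $\mu_j(z,s)$ equals $1$, and $H(z,s)=a_j(\psi_j(z))\le\eta$. Together with (3.3) and (3.5), this gives

$$0\le\overline H\le\eta+m\gamma R\le2\eta,\qquad|\overline G-\phi|\le\eta.\tag{3.7}$$

*Choice of the frequency.* Set
$$g(t,x)\doteq G(t,x,Nt),\qquad A(t,x,v)\doteq\alpha(t,x,Nt,v).$$
For every $N$, the map $g$ and the coefficients of $A$ are Lipschitz. By (3.6), $g$ is a selection of $K$ and (3.1) holds. Since $g=G^N$ and $A[g]=H^N$, Lemma 2(a) and (3.7) yield
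$$\|g-\phi\|\le T\eta+o(1),\qquad\|A[g]\|\le2T\eta+o(1)\qquad(N\to\infty).$$
Thus (3.2) holds for large $N$. Q.E.D.

We now prove Theorem 1.

**The sequence $f_k$.** We construct Lipschitz selections $f_k$ of $K$ on $Q$, with Lipschitz constants $L_k$, and numbers $\delta_k>0$. Start from $f_0$ and $\delta_0\doteq\varepsilon_0e^{-L_0T}$. For $k\ge1$, Lemma 3 with $\phi=f_{k-1}$ provides $f_k$ and $A_k(z,v)=\langle p_k(z),v\rangle+b_k(z)$ which satisfy (3.1) and
$$\|f_k-f_{k-1}\|<\delta_{k-1},\qquad\|A_k[f_k]\|<2^{-k}.$$
Then choose $\delta_k>0$ so small that

$$\|f_k-f_{k-1}\|+\delta_k\le\delta_{k-1},\qquad\|A_k[f_k]\|+C_{p_k}\delta_k\le2^{-k},\qquad e^{L_kT}\delta_k\le2^{-k}\varepsilon_0.\tag{3.8}$$

The third condition also holds for $k=0$. The first one telescopes to

$$\|f_\ell-f_k\|\le\delta_k\qquad\text{for }\ell\ge k\ge0.\tag{3.9}$$

Let $k\ge1$, and let $g$ be any Borel selection of $K$ with $\|g-f_k\|\le\delta_k$. We have $A_k[g]=A_k[f_k]+\langle p_k,g-f_k\rangle$. Therefore (3.1), Lemma 2(b) and the second condition in (3.8) give

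$$\int_0^T|g-f_k|(t,u(t))\,dt\ \le\ \int_0^TA_k[g](t,u(t))\,dt\ \le\ 2^{-k}\qquad\text{for all }u\in Y.\tag{3.10}$$

**The limit.** Put $f\doteq\lim_kf_k$ at the points of $Q$ where this limit exists, and $f\doteq\sigma$ on the rest of $[0,T]\times\Omega$. This is a Borel selection of $K$.

Take $g=f_{k+1}$ in (3.10) and sum over $k$. It follows that, for every $u\in Y$, the sequence $f_k(t,u(t))$ converges for a.e. $t$, and its limit is $f(t,u(t))$ by definition. Dominated convergence along each curve lets us send $\ell\to\infty$ in (3.9):

$$\|f-f_k\|\le\delta_k\qquad\text{for all }k\ge0.\tag{3.11}$$

Hence (3.10) holds with $g=f$. Consider the maps from $Y$ into $L^1([0,T];\mathbb R^n)$ given by
$$S_k(u)\doteq f_k(\cdot,u(\cdot)),\qquad S(u)\doteq f(\cdot,u(\cdot)).$$
Each $S_k$ is continuous, since $f_k$ is Lipschitz. By (3.10), $S_k\to S$ uniformly on $Y$. So $S$ is continuous.

**The flow.** For $(t_0,x_0)\in[0,T]\times D$, let $y_k\in Y$ solve $\dot y_k=f_k(t,y_k)$, $y_k(t_0)=x_0$. This solution exists on $[0,T]$ and depends continuously on $(t_0,x_0)$ in the uniform distance, as one sees by extending $f_k$ to a Lipschitz field bounded by $M$. Lemma 2(c), with (3.8) and (3.9), gives
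$$\max_t|y_\ell(t)-y_k(t)|\le2^{-k}\varepsilon_0\qquad\text{for }\ell\ge k.$$
Thus $y_k$ converges in $Y$, uniformly in $(t_0,x_0)$, to a curve $x=x(\cdot,t_0,x_0)$ which depends continuously on $(t_0,x_0)$. The case $k=0$ gives (1.4). Moreover,

$$\|\dot y_k-S(x)\|_{L^1}=\|S_k(y_k)-S(x)\|_{L^1}\le2^{-k}+\|S(y_k)-S(x)\|_{L^1}\longrightarrow0.\tag{3.12}$$

Passing to the limit in $y_k(t)=x_0+\int_{t_0}^t\dot y_k\,ds$ shows that $\dot x=S(x)$. So $x$ solves (1.2). Since $S$ is continuous, the same identity shows that $x$ depends continuously on $(t_0,x_0)$ in $\mathcal{AC}$.

Any solution $\tilde x$ of (1.2) lies in $Y$. By Lemma 2(c), (3.8) and (3.11), it stays within $2^{-k}\varepsilon_0$ of $y_k$ for every $k$. Hence $\tilde x=x$.

**Extremality.** Consider the Borel set
$$E\doteq\{z\in Q\ :\ A_k[f](z)\to0\ \text{ as }k\to\infty\}.$$
Let $z\in E$, and suppose that both points $f(z)\pm w$ lie in $K(z)$. By (3.1), and since $A_k(z,\cdot)$ is affine,
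$$2|w|\le|f(z)+w-f_k(z)|+|f(z)-w-f_k(z)|\le2A_k[f](z)\longrightarrow0.$$
So $w=0$, which means that $f(z)$ is an extreme point of $K(z)$.

The functions $A_k[f]$ are nonnegative, and (3.10) gives $\int_0^T\sum_{k\ge1}A_k[f](t,u(t))\,dt\le1$. Hence every $u\in Y$ satisfies $(t,u(t))\in E$ for a.e. $t$.

Now replace $f$ by $\sigma$ outside $E$. Then (1.1) holds at every point. The old and the new field agree at almost every time along each curve of $Y$, and all solutions of (1.2) for either field belong to $Y$. The solutions are therefore unchanged, and Theorem 1 is proved. Q.E.D.

## 4 - Applications

In [4], Theorem 1 is applied to continuous selections of extremal trajectories, to the contractibility of solution sets, and to bang-bang feedback controls. Those deductions rely on the statement of the theorem and need no change. The present construction also shows that the extremal flow is a strong limit of classical flows.

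**Corollary 1.** *In Theorem 1, one can choose $f$ together with Lipschitz selections $f_k$ of $\overline{\rm co}\,F$ on $Q$ whose trajectories $y_k$ satisfy*
$$\sup_{(t_0,x_0)\in[0,T]\times D}\big\|y_k(\cdot,t_0,x_0)-x(\cdot,t_0,x_0)\big\|_{\mathcal{AC}}\longrightarrow0.$$

**Proof.** Take the sequence from section 3. By Ascoli's theorem $Y$ is compact, so $S$ is uniformly continuous. Since $\max_t|y_k(t)-x(t)|\le2^{-k}\varepsilon_0$ for all initial data, the convergence in (3.12) is uniform in $(t_0,x_0)$. Q.E.D.
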